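# A short proof of the functional central limit theorem for eigenmatrices of a large sample covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n=\frac1nXX^*$, where $X$ is a $p\times n$ matrix of i.i.d. standardized entries with the Gaussian fourth moment and $p/n\to y>0$. Bai, Liu and Wong proved that the normalized bilinear forms of $(S_n+\sigma I)^{-1}$, indexed by $\sigma$ and two unit vectors, converge weakly to a Gaussian process. We give a short proof under the same assumptions. One identity, obtained by deleting a single column of $X$, yields the centering, the asymptotic normality and the covariance. No truncation of the matrix, martingale central limit theorem or limit theorem for random matrices is needed. We also correct a misprint in the covariance and examine an extension to Lipschitz families of vectors.

## 1. Introduction

Let $\{X_{jk}\}$ be i.i.d. random variables with mean 0 and variance 1. Denote the columns of the $p\times n$ matrix $X=(X_{jk})$ by $\xi_1,\dots,\xi_n$, and put
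$$S_n=\frac1n\sum_{j=1}^n\xi_j\xi_j^*,\qquad y_n=\frac pn\to y\in(0,\infty).$$
The eigenvalues of $S_n$ are described by the law $F_y$ of Marčenko and Pastur (1967). For $\sigma>0$, its transform $m(\sigma)=\int(x+\sigma)^{-1}dF_y(x)$ is the positive root of $m(1+\sigma-y+y\sigma m)=1$. Equivalently,
$$m=\frac1{\sigma+b},\qquad b=\frac1{1+ym}.\tag{1.1}$$
We write $m_n,b_n$ for the same functions with $y_n$ in place of $y$.

The eigenmatrix of $S_n$ is expected to resemble a Haar-distributed matrix. Silverstein (1990) and Bai, Miao and Pan (2007) tested this by projecting the eigenvectors on one unit vector. Bai, Liu and Wong (2011), referred to below as BLW, let two vectors vary and obtained a functional central limit theorem (CLT). Related results cover other fourth moments [Pan and Zhou (2008)], coordinate vectors [O'Rourke, Renfrew and Soshnikov (2011)] and matrix weights [Hu, Yang and Han (2024)]. Yang (2020) treats general populations and local scales, assuming more than eight moments.

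The proof in BLW applies the martingale CLT and imports three substantial arguments from Bai, Miao and Pan (2007). These are a truncation at level $\varepsilon_nn^{1/4}$, a separate estimate of the mean, and the calculation (4.7)–(4.23) of that paper. The last is needed because the conditional variances involve resolvents of two matrices sharing only some of their columns.

We instead derive a differential equation for the characteristic function. By symmetry, only one column has to be examined. All resolvents in the covariance then belong to the same matrix, so the resolvent identity evaluates their products. The mean is a special case of the same calculation. A short uniform integrability lemma replaces the truncation.

The characteristic function method goes back to Tikhomirov (1980), following Stein. It was applied to eigenvalue statistics by Lytova and Pastur (2009). The closest arguments to ours are those of Shcherbina (2011) and Guédon, Lytova, Pajor and Pastur (2013), who combine it with the deletion of a row or column to study traces. The resolvent expansion we start from is standard [Silverstein (1995)], as are variance bounds by column deletion [see, e.g., El Karoui and Kösters (2011)]. Our contribution is to carry out this scheme for bilinear forms, with their deterministic centering, using only second moments of quadratic forms.

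Section 3 and the Appendix contain the whole proof. Section 4 is a supplement on more general index sets.

## 2. Main results

We consider two cases.

- In the *real case*, the entries and all vectors are real, $EX_{11}^4=3$, and we set $\rho=1$.
- In the *complex case*, $EX_{11}^2=0$, $E|X_{11}|^4=2$, and we set $\rho=0$.

Let $T=[0,2\pi]^d$ and $J=[\sigma_{10},\sigma_{20}]$, where $0<\sigma_{10}<\sigma_{20}$. For arbitrary nonrandom orthonormal $p$-vectors $x_{n1},\dots,x_{n,d+1}$, the family of BLW is
$$x_n(t)=\sum_{k=1}^{d+1}c_k(t)x_{nk},\qquad t\in T,\tag{2.1}$$
where $c(t)=(\cos t_1,\ \sin t_1\cos t_2,\ \dots,\ \sin t_1\cdots\sin t_d)$ parametrizes the unit sphere. Define
$$Y_n(t_1,t_2,\sigma)=\sqrt p\;x_n(t_1)^*\big[(S_n+\sigma I)^{-1}-m_n(\sigma)I\big]x_n(t_2),\qquad t_1,t_2\in T,$$
and $\vartheta(t,s)=\lim x_n(t)^*x_n(s)$. The following is Theorem 1 of BLW.

**Theorem 1.** *In both cases, $Y_n$ converges weakly in $C(T\times T\times J)$ to a centered Gaussian process $Y$ with*
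$$EY(t_1,t_2,\sigma)Y(t_3,t_4,\tau)=\big[\vartheta(t_1,t_4)\vartheta(t_3,t_2)+\rho\,\vartheta(t_1,t_3)\vartheta(t_4,t_2)\big]W(\sigma,\tau),\tag{2.2}$$
*where*
$$W(\sigma,\tau)=\frac{\kappa\,m(\sigma)m(\tau)}{1-\kappa},\qquad \kappa=y\big(1-\sigma m(\sigma)\big)\big(1-\tau m(\tau)\big).\tag{2.3}$$
*The finite-dimensional convergence holds for every family of nonrandom unit vectors for which $\vartheta$ exists.*

**Remark 1.** The statement printed in BLW has the numerator $y\,m(\sigma)m(\tau)$ in (2.3). This is a misprint. Formula (2.3) is what their Section 3.2 obtains before its last simplification, and what their Section 4 uses. By (3.11) below, it is the covariance of $(x+\sigma)^{-1}$ and $(x+\tau)^{-1}$ under $F_y$. This agrees with (1.15) of Bai, Miao and Pan (2007).

BLW also suggest that (2.1) may be replaced by a Lipschitz condition. For finite-dimensional distributions, Theorem 1 covers this. For convergence of the process, some restriction is necessary.

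**Proposition 1.** *Replace (2.1) by the assumption that the $x_n(t)$ are unit vectors, that $\vartheta$ exists, and that $\|x_n(t)-x_n(s)\|\le C\|t-s\|$.*

(a) *Theorem 1 remains true if $d\le3$. It remains true for any $d$ if $E|X_{11}|^r<\infty$ for some $r>d$.*

(b) *For every $d\ge5$, there is an example in the real case with $\sup|Y_n|\to\infty$ in probability.*

We do not decide this extension when $d=4$ and only four moments exist. Theorem 1 itself has no restriction on $d$.

## 3. The proof of Theorem 1

Throughout, $u,v$ are nonrandom unit vectors, $\sigma\in J$, and the constants $C$ do not depend on $n,u,v,\sigma$. We write $\|\cdot\|_r$ for the $L^r$ norm, and $o_2(1)$ for a variable tending to 0 in $L^2$. Set
$$G=(S_n+\sigma I)^{-1},\qquad G_j=\Big(S_n-\frac1n\xi_j\xi_j^*+\sigma I\Big)^{-1},\qquad \beta_j=\frac1{1+\xi_j^*G_j\xi_j/n},$$
$$Z=Z(u,v,\sigma)=\sqrt p\;u^*(G-m_nI)v.$$
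Abbreviate $\xi=\xi_1$, $H=G_1$ and $\beta=\beta_1$, and let $E_\xi$ denote integration over $\xi$ alone. We have $\|G\|,\|H\|\le1/\sigma$ and $0<\beta\le1$. The Sherman–Morrison formula gives
$$G=H-\frac\beta nH\xi\xi^*H,\qquad \xi^*G=\beta\,\xi^*H.\tag{3.1}$$
For matrices $M,N$ depending only on the other columns, expanding the product and using the moment assumptions gives
$$E_\xi(\xi^*M\xi-\operatorname{tr}M)(\xi^*N\xi-\operatorname{tr}N)=\operatorname{tr}MN+\rho\operatorname{tr}MN^T.\tag{3.2}$$

We use three elementary estimates, proved as Lemmas 2–4 in the Appendix. First, let $B=(w^*\xi)(\xi^*w')$, where $w,w'$ depend only on the other columns and have norms at most $C$. Let $\varepsilon_n$ be any uniformly bounded random variables tending to 0 in probability. Then
$$\|B\|_2\le C,\qquad \varepsilon_nB=o_2(1).\tag{3.3}$$
Second, $\delta=\xi^*H\xi/n-y_nm_n$ satisfies
$$\|\delta\|_2\le Cn^{-1/2},\qquad\|E_\xi\delta\|_2\le Cn^{-3/4}.\tag{3.4}$$
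In particular, $\beta-b_n=-b_n\beta\delta$ tends to 0 in probability. Third,
$$\operatorname{Var}Z+\operatorname{Var}(\partial_\sigma Z)\le C.\tag{3.5}$$

The proof rests on the following identity.

**Lemma 1.** *Let $\Phi$ be a symmetric function of $\xi_1,\dots,\xi_n$, and let $\Phi_0$ be a function of $\xi_2,\dots,\xi_n$. Suppose that $|\Phi|,|\Phi_0|\le1$ and $\sqrt p\,\|\Phi-\Phi_0\|_2\le C$. Put $A=u^*\xi\xi^*Hv$ and $A^\circ=A-E_\xi A$. Then, uniformly in $u,v,\sigma$,*
$$E(Z\Phi)=-m_nb_n\,E\big[A^\circ\sqrt p\,(\Phi-\Phi_0)\big]+o(1).\tag{3.6}$$

*Proof.* We let $u,v,\sigma$ depend arbitrarily on $n$, which gives the uniformity. By (1.1),
$$G-m_nI=-m_n(S_n-b_nI)G.$$
The $n$ summands of $S_n$ contribute equally to $E(Z\Phi)$. Also, $\|u^*Gv-E_\xi A\|_2\le C/n$ by (3.1) and (3.3). With $\Delta=(\beta-b_n)A$, we therefore have
$$E(Z\Phi)=-m_n\sqrt p\,E\big[(\beta A-b_nu^*Gv)\Phi\big]=-m_n\sqrt p\,E\big[(b_nA^\circ+\Delta)\Phi\big]+O(n^{-1/2}).$$
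Since $E(A^\circ\Phi_0)=0$, the term $b_nA^\circ$ gives the main term of (3.6). For the other term, writing $\Phi=(\Phi-\Phi_0)+\Phi_0$ gives
$$\sqrt p\,|E(\Delta\Phi)|\le C\|\Delta\|_2+\sqrt p\,E|E_\xi\Delta|.$$
By (3.3), $\|\Delta\|_2\to0$. Next, $\Delta=-b_n\beta\delta A=-b_n^2A\delta-b_n\Delta\delta$, and (3.2) gives
$$E_\xi(A\delta)=\frac{1+\rho}n\,u^*H^2v+u^*Hv\,E_\xi\delta.$$
Hence, by (3.4),
$$E|E_\xi\Delta|\le Cn^{-3/4}+\|\Delta\|_2\|\delta\|_2=o(n^{-1/2}).\qquad\square$$

The choice $\Phi=\Phi_0=1$ settles the centering. Combining it with (3.5), and then with (3.1) and (3.3), we get
$$\sup_{u,v,\sigma}|EZ|\to0,\qquad\|Z\|_2\le C,\qquad\|u^*Hv-m_nu^*v\|_2\le Cn^{-1/2}.\tag{3.7}$$

### 3.1. Finite-dimensional convergence

Let $L$ be a real linear combination of the real and imaginary parts of finitely many values of $Y_n$. Since $\overline{Z(u,v,\sigma)}=Z(v,u,\sigma)$, we can write
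$$L=\sum_ka_kZ_k,\qquad Z_k=Z(u_k,v_k,\sigma_k),$$
where each $Z_k$ is a value of $Y_n$ and the terms occur in conjugate pairs. Let $\Sigma_{jk}$ be the right side of (2.2) for the indices of $Z_j$ and $Z_k$. Put $V=\sum_{j,k}a_ja_k\Sigma_{jk}$.

Define $L_0$ by replacing $G$ with $H$ in $L$. It is real and independent of $\xi$. By (3.1),
$$L-L_0=-\frac{\sqrt p}n\sum_ka_k\beta(\sigma_k)B_k,\qquad B_k=u_k^*H(\sigma_k)\xi\xi^*H(\sigma_k)v_k.$$
In particular, $L-L_0=o_2(1)$. For fixed real $s$,
$$e^{isL}-e^{isL_0}=is(L-L_0)e^{isL_0}\omega,\qquad\omega=\int_0^1e^{i\theta s(L-L_0)}d\theta.$$
Each $\omega\beta(\sigma_k)-b(\sigma_k)$ is bounded and tends to 0 in probability. Thus (3.3) yields
$$\sqrt p\,(e^{isL}-e^{isL_0})=-isy\,e^{isL_0}\sum_ka_kb(\sigma_k)B_k+o_2(1).$$

Apply Lemma 1 to $Z_j$ with $\Phi=e^{isL}$ and $\Phi_0=e^{isL_0}$, and write $A_j$ for the corresponding $A$. We obtain
$$E(Z_je^{isL})=is\sum_ka_kE(e^{isL_0}\Gamma_{jk})+o(1),\qquad\Gamma_{jk}=y\,m(\sigma_j)b(\sigma_j)b(\sigma_k)E_\xi(A_j^\circ B_k).\tag{3.8}$$
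Section 3.2 shows that $\Gamma_{jk}\to\Sigma_{jk}$ in $L^1$. Consequently, $\varphi_n(s)=Ee^{isL}$ satisfies
$$\varphi_n'(s)=-sV\varphi_n(s)+r_n(s),\qquad r_n(s)\to0.$$
Since $|\varphi_n'|\le E|L|\le C$, the $r_n$ are uniformly bounded on bounded intervals. By dominated convergence,
$$e^{Vs^2/2}\varphi_n(s)-1=\int_0^se^{V\theta^2/2}r_n(\theta)\,d\theta\to0.$$
Lévy's continuity theorem shows that $V\ge0$ and $L\Rightarrow N(0,V)$. The Cramér–Wold device gives joint Gaussian limits, and polarization identifies their covariances as (2.2).

### 3.2. Asymptotic covariances

Write $\sigma=\sigma_j$ and $\tau=\sigma_k$. By (3.2),
$$E_\xi(A_j^\circ B_k)=\big(u_j^*H(\tau)v_k\big)\big(u_k^*H(\tau)H(\sigma)v_j\big)+\rho\big(u_j^*H(\tau)u_k\big)\big(v_k^*H(\tau)H(\sigma)v_j\big).\tag{3.9}$$
All four factors are bounded. Those with one resolvent are evaluated by (3.7). For the others, we have
$$u^*H(\tau)H(\sigma)v=\mu\,u^*v+o_2(1),\qquad\mu=\int\frac{dF_y(x)}{(x+\sigma)(x+\tau)}.\tag{3.10}$$
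For $\tau\ne\sigma$, this follows from (3.7) and $H(\tau)H(\sigma)=(H(\sigma)-H(\tau))/(\tau-\sigma)$. It extends to $\tau=\sigma$ because $H(\tau)$ and $\mu$ are Lipschitz in $\tau$, with a nonrandom constant independent of $n$.

Since $bm=1-\sigma m$, it follows that $\Gamma_{jk}$ converges in $L^1$ to $\kappa\mu$ times the bracket in (2.2). Finally, (1.1) gives
$$\frac1{m(\tau)}-\frac1{m(\sigma)}=\tau-\sigma+y\,b(\sigma)b(\tau)\big(m(\sigma)-m(\tau)\big).$$
Multiplying by $m(\sigma)m(\tau)/(\tau-\sigma)$, and using continuity when $\tau=\sigma$, we get
$$\mu=m(\sigma)m(\tau)+\kappa\mu.\tag{3.11}$$
Hence $\kappa<1$ and $\kappa\mu=W(\sigma,\tau)$, as required. So far, (2.1) has not been used.

### 3.3. Tightness

For any sequences of unit vectors $u,v$, regard $f_n=Z-EZ$ as a function of $\sigma$. By (3.5),
$$E\Big(|f_n(\sigma_{10})|^2+\int_J|f_n'|^2\Big)\le C.$$
Since $|f_n(\sigma)-f_n(\tau)|^2\le|\sigma-\tau|\int_J|f_n'|^2$, Markov's inequality and the Arzelà–Ascoli theorem show that $f_n$ is tight in $C(J)$. By (3.7), so is $Z(u,v,\cdot)$.

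For the family (2.1),
$$Y_n(t_1,t_2,\sigma)=\sum_{j,k=1}^{d+1}c_j(t_1)c_k(t_2)\,Z(x_{nj},x_{nk},\sigma).$$
Thus $Y_n$ is the image of finitely many tight sequences under a fixed continuous map, and is tight. This proves Theorem 1. $\square$

## 4. Proof of Proposition 1

**(a)** Under either assumption, $E|X_{11}|^r<\infty$ for some $r\ge4$ with $r>d$. Only tightness needs proof, and we use dyadic chaining.

Fix $0<\alpha<1-d/r$. Let $\pi_kt$ be the center of the dyadic subcube of generation $k$ containing $t$. Let $(w_a)$ list $x_n(\pi_0t)$ and the vectors
$$2^{k\alpha}\big(x_n(\pi_kt)-x_n(\pi_{k-1}t)\big),$$
one for each cube of each generation $k\ge1$. The Lipschitz condition gives $\sum_a\|w_a\|^r\le C$. Extend $Z$ sesquilinearly and put $F_{ab}(\sigma)=Z(w_a,w_b,\sigma)$. Telescoping gives
$$\sup\big|Y_n(t_1,t_2,\sigma)-Y_n(\pi_Kt_1,\pi_Kt_2,\sigma)\big|\le C2^{-K\alpha}\sup_{a,b,\sigma}|F_{ab}(\sigma)|.\tag{4.1}$$

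We claim that the last supremum has bounded expectation. By (3.7), it suffices to consider $F-EF$. The inequality
$$\sup_J|f|^r\le C\int_J(|f|^r+|f'|^r)\tag{4.2}$$
shows that the supremum of an array $f=(f_{ab})$ is at most a constant times
$$N(f)=\Big(\sum_{a,b}\int_J(|f_{ab}|^r+|f_{ab}'|^r)\Big)^{1/r}.$$
This is an $L^r$ norm of $(f,f')$. Martingale differences with values in an $L^r$ space, $2\le r<\infty$, satisfy $E\|\sum D_j\|^2\le C_r\sum E\|D_j\|^2$ [Pinelis (1994)]. Apply this to the Doob martingale of $F$ along the columns. Jensen's inequality and symmetry give
$$EN(F-EF)^2\le Cn\,EN(F-F^{(1)})^2,$$
where $F^{(1)}$ has $H$ in place of $G$.

By (3.1) and (A.3) below,
$$N(F-F^{(1)})\le Cn^{-1/2}U^{2/r},\qquad U=\sum_a\sup_\sigma\big(|w_a^*H\xi|^r+|w_a^*H^2\xi|^r\big).$$
By (4.2) and (A.1), $EU\le C\sum_a\|w_a\|^r\le C$. As $r\ge4$, we obtain $EN(F-EF)^2\le CEU^{4/r}\le C$, which proves the claim.

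For fixed $K$, the discretized process in (4.1) consists of finitely many functions of $\sigma$, each tight by Section 3.3. Hence, for every $\varepsilon>0$, some finite union of $\varepsilon$-balls contains $Y_n$ with probability at least $1-\varepsilon$ for every $n$. In a complete metric space, this implies tightness.

**(b)** Take a symmetric law with variance 1, fourth moment 3, and density proportional to $|x|^{-5.1}$ for large $|x|$. One is obtained by mixing a small multiple of such a tail with a suitable law on three points $\{0,\pm a\}$.

Fix $\sigma$, and let $e_1,\dots,e_p$ be the coordinate vectors. Call $X_{ij}$ *large* if $i\ge2$ and $n^{0.48}\le|X_{ij}|\le2n^{0.48}$. The number $N_n$ of large entries is binomial, with mean of order $n^{2-4.1\cdot0.48}=n^{0.032}$. So $N_n/EN_n\to1$ in probability.

Condition on $X_{i1}$ being large. This affects neither $H$ nor the other coordinates of $\xi$. Using (3.7) for the first relation, we have
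$$H_{ii}=m_n+O_P(n^{-1/2}),\qquad e_i^*H\xi=H_{ii}X_{i1}+O_P(1),\qquad\frac1\beta\le1+\frac{\|\xi\|^2}{n\sigma}=O_P(1).$$
Since $X_{i1}^2/n\ge n^{-0.04}$, (3.1) shows that
$$|G_{ii}-m_n|\ge n^{-0.05}\tag{4.3}$$
with conditional probability tending to 1. By symmetry, the expected number of large entries $X_{ij}$ for which (4.3) fails is $o(EN_n)$. Therefore, with probability tending to 1, (4.3) holds for some $i\ge2$.

Choose disjoint open balls in $T$ with centers $z_2,\dots,z_p$ and a common radius $h$ of order $p^{-1/d}$. On the $i$th ball put
$$x_n(t)=e_1\cos(h-\|t-z_i\|)+e_i\sin(h-\|t-z_i\|),$$
and put $x_n(t)=e_1$ elsewhere. This family is 1-Lipschitz, and $\vartheta\equiv1$. Since $e_i\sin h=x_n(z_i)-x_n(0)\cos h$, with probability tending to 1 we have
$$4\sup|Y_n|\ge\sqrt p\,\sin^2h\,\max_{i\ge2}|G_{ii}-m_n|\ge c\,n^{1/2-2/d-0.05}$$
for some $c>0$. The exponent is positive when $d\ge5$. $\square$

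## Appendix

We use two textbook inequalities. If $\zeta$ has i.i.d. centered coordinates, $w$ is nonrandom and $r\ge2$, the Marcinkiewicz–Zygmund inequality gives
$$\|w^*\zeta\|_r\le C_r\|w\|\,\|\zeta_1\|_r.\tag{A.1}$$
If $f$ and $f_j$ are square integrable functions of independent variables, and $f_j$ does not depend on the $j$th variable, the Efron–Stein inequality [Boucheron, Lugosi and Massart (2013), Theorem 3.1] gives
$$\operatorname{Var}f\le\sum_jE|f-f_j|^2.\tag{A.2}$$
We also note that $\partial_\sigma H=-H^2$ and, because $H^2\le H/\sigma$,
$$0\le\partial_\sigma\beta=\frac{\beta^2}n\xi^*H^2\xi\le\frac\beta n\xi^*H^2\xi=\operatorname{tr}(H-G)\le\frac1\sigma.\tag{A.3}$$

**Lemma 2.** *The estimates (3.3) hold.*

*Proof.* Applying (A.1) conditionally gives $\|w^*\xi\|_4+\|\xi^*w'\|_4\le C$. By Hölder's inequality, it remains to show that $\|\varepsilon_nw^*\xi\|_4\to0$.

Fix $K$ and write $\xi=\xi'+\xi''$, where the coordinates of $\xi'$ are the centered versions of $X_{i1}1_{\{|X_{i1}|\le K\}}$. By Hölder's inequality and (A.1),
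$$\|\varepsilon_nw^*\xi\|_4\le\|\varepsilon_n\|_8\|w^*\xi'\|_8+C\|w^*\xi''\|_4\le CK\|\varepsilon_n\|_8+C\big\|X_{11}1_{\{|X_{11}|>K\}}\big\|_4.$$
Let $n\to\infty$ and then $K\to\infty$. $\square$

**Lemma 3.** *The estimates (3.4) hold.*

*Proof.* Put $\eta=E_\xi\delta=n^{-1}\operatorname{tr}H-y_nm_n$ and $\gamma=n^{-1}\operatorname{tr}G-y_nm_n$. By (A.3) and (3.2),
$$|\gamma-\eta|\le C/n,\qquad E_\xi(\delta-\eta)^2\le C/n.\tag{A.4}$$
By (3.1), $p-\sigma\operatorname{tr}G=\operatorname{tr}S_nG=\sum_j(1-\beta_j)$. By (1.1), $y_n-\sigma y_nm_n=1-b_n$. Together these give
$$\sigma\gamma=\frac1n\sum_j(\beta_j-b_n).$$
Multiplying by $\gamma$ and using the symmetry of the columns, we get
$$\sigma E\gamma^2=E\big[(\beta-b_n)(\gamma-\eta)\big]+E\big[(E_\xi\beta-b_n)\eta\big].$$

The first term is at most $C\|\delta\|_2/n$, since $|\beta-b_n|\le|\delta|$. For the second, Taylor's formula for $1/(1+x)$ on $x\ge0$ and (A.4) give
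$$E_\xi\beta=(1+y_nm_n+\eta)^{-1}+O(1/n).$$
The difference $(1+y_nm_n+\eta)^{-1}-b_n$ has the sign of $-\eta$, so the second term is at most $C\|\eta\|_2/n$. Using (A.4) again, we obtain
$$\|\delta\|_2\le\|\eta\|_2+Cn^{-1/2},\qquad\|\eta\|_2^2\le C\big(n^{-1}\|\eta\|_2+n^{-3/2}\big).$$
Both estimates follow. $\square$

**Lemma 4.** *The estimate (3.5) holds.*

*Proof.* Replacing $G$ by $H$ changes $Z$ by $(\sqrt p/n)\,\beta\,(u^*H\xi)(\xi^*Hv)$. By (A.3) and Lemma 2, this quantity and its $\sigma$-derivative have $L^2$ norm at most $Cn^{-1/2}$. The same holds for every column, so (A.2) gives the result. $\square$
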